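\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bKS}{\mathbf{KS}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ka}{\mathfrak a}
\newcommand{\kb}{\mathfrak b}
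\newcommand{\kc}{\mathfrak c}
\newcommand{\kn}{\mathfrak n}
\newcommand{\kq}{\mathfrak q}
\newcommand{\ku}{\mathfrak u}
\newcommand{\kv}{\mathfrak v}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerass}{Assumption}
\newenvironment{namedass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

\begin{document}

\title{A short proof of the structure theorem for ultra Kolyvagin systems over the Iwasawa algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Angurel's theorem that the ultra Kolyvagin systems of a cartesian Selmer structure over the Iwasawa algebra form a free module of rank one, and that a generator determines the Fitting ideals of the dual Selmer module up to finite index. The generator is written down as a determinant, and its uniqueness follows from a minimal counterexample argument. The proof works for every odd prime and needs no assumption on second cohomology or Tamagawa numbers. We also show by examples that agreement up to finite index cannot be sharpened to the containment, or to the equality, asserted in the same paper.
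\end{abstract}

\tableofcontents

\section{Introduction}

A Kolyvagin system is a family of cohomology classes indexed by products of auxiliary primes. Its first class bounds a Selmer group, and Kolyvagin \cite{Kol91} discovered that the other classes reveal the structure of that group. Mazur and Rubin \cite{MR04,MR16} made this into a general theory over principal rings, which Burns, Sakamoto and Sano \cite{BSS} extended to Gorenstein rings.

Over the Iwasawa algebra, no prime satisfies all the congruences required of an auxiliary prime. Sweeting's ultraprimes \cite{Swe} remove this obstacle, and Angurel \cite{Ang} used them to define Kolyvagin systems directly in Iwasawa Selmer groups. His main theorem recovers the dual Selmer module, up to pseudo-isomorphism, from a primitive system. In this article we deduce that theorem from global duality, one Chebotarev lemma and linear algebra.

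\subsection{Main Results}

Let $p$ be an odd prime, let $\Lambda=\Z_p[[X]]$ and let $K$ be a number field. We consider a representation $\bT$ of $G_K$ over $\Lambda$ satisfying the usual big image assumption, and a cartesian Selmer structure $\FF$ of core rank $r\geq1$. These are Assumptions (Iw), (BI) and (Pos) of \S\ref{sec:selmer}; see Remark \ref{rem:T3} for the form in which (BI) is taken.

A Kolyvagin system $\kappa\in\bKS(\bT,\FF)$ has a class $\kappa_\kn\in\bigwedge^r\bH^1_{\FF(\kn)}(K,\bT)$ for each square-free product $\kn$ of Kolyvagin ultraprimes. The divisibility of $\kappa_\kn$ is measured by an ideal $\ind(\kappa_\kn)$, and $\Theta_i(\kappa)$ is the sum of these ideals over the $\kn$ with $i$ factors. Put
\[Y(\kn)=\bH^1_{\FF(\kn)^*}(K,\bT^*)^\vee,\qquad Y=Y(1).\]
The characteristic ideal of a non-torsion module is understood to be $0$.

\begin{theorem}\label{th:main}
The $\Lambda$-module $\bKS(\bT,\FF)$ is free of rank one. If $\kappa$ is a generator, then:
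\begin{enumerate}
\item[(i)] $\ind(\kappa_\kn)=\Char Y(\kn)$ for every $\kn$.
\item[(ii)] For every $i\geq0$, the ideals $\Theta_i(\kappa)$ and $\Fitt^i_\Lambda(Y)$ coincide up to finite index. That is, they have the same localisation at every prime of height one.
\end{enumerate}
In particular, the ideals $\Theta_i(\kappa)$ determine $Y$ up to pseudo-isomorphism.
\end{theorem}

This is \cite[Theorem 1.1]{Ang}, together with the freeness statement on which it rests. It is stated there for $p\geq5$ and under a further assumption (H2) on global second cohomology. We need neither restriction.

Two sharper statements also appear in \cite{Ang}. Theorem 8.25 there adds the containment $\Fitt^i_\Lambda(Y)\subset\Theta_i(\kappa)$. Theorem 1.2 and Corollary 1.3 there assert that, under an assumption (Prop), the two ideals are equal and $Y$ has no non-zero finite submodule. We do not prove these statements, because they are false.

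\begin{theorem}\label{th:examples}
There are a representation $\bT$ and Selmer structures $\FF_0$, $\FF_1$ of core rank one, satisfying all the hypotheses of \cite[Theorem 8.25]{Ang}, with the following properties. Here $\kappa$ denotes a primitive Kolyvagin system and $\m=(p,X)$.
\begin{enumerate}
\item[(i)] For $\FF_0$, we have $\Fitt^1_\Lambda(Y)=\Lambda$ and $\Theta_1(\kappa)\subset\m$.
\item[(ii)] The structure $\FF_1$ also satisfies (Prop). For it $Y\cong\F_p$, so $\Fitt^0_\Lambda(Y)=\m$ while $\Theta_0(\kappa)=\Lambda$.
\end{enumerate}
\end{theorem}

So, under these hypotheses, the words ``up to finite index'' in Theorem \ref{th:main} cannot be improved in either way.

\subsection{Relation with the existing literature}

The closest work is \cite{Ang}, whose definitions we follow. The argument there constructs Stark systems, maps them to Kolyvagin systems, and proves that this map is bijective by joining core vertices with chains of transition maps. This is the scheme of \cite{MR04} and \cite{BSS}. Connectedness of the graph of core vertices is also the basis of the $\Lambda$-adic theory of B\"uy\"ukboduk \cite{Buy}, and extending this scheme to $p=3$ required separate work of Sakamoto \cite{Sak24}.

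Our proof differs in two respects. First, Proposition \ref{prop:rigid} shows directly that a system vanishing at one suitable vertex is zero. It replaces both the connectedness argument and the subsequent induction on the size of the dual Selmer group. The exchange of one prime for another in its proof goes back to Kolyvagin \cite{Kol91}, but we have not seen it used in this way to prove uniqueness. Second, we choose auxiliary ultraprimes for one height one prime at a time. Hence we never need a vertex at which the dual Selmer group vanishes, which is the purpose of (H2) and of the Tamagawa assumption in \cite{Ang}.

The other ingredients are known. The determinant in Proposition \ref{prop:exist} is the regulator of a Stark system \cite{MR16,BS,Sak18} written in a basis; this construction originates in Howard's appendix to \cite{MR04}. Lemma \ref{lem:cheb} adapts \cite[Proposition 3.6.1]{MR04} and \cite[Lemma 3.9]{BSS}. The removal of a cyclic summand in Proposition \ref{prop:fitt} is the method of \cite[\S4.5]{MR04}.

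Earlier results on higher Fitting ideals of Iwasawa Selmer modules are due to Kurihara \cite{Kur} and Ohshita \cite{Ohs} and, in terms of Stark systems, to Sakamoto \cite{Sak18}. For recent work on self-dual representations over discrete valuation rings see \cite{KS}, and for ultra Kolyvagin systems in non-ordinary settings see \cite{LZ,MZ}.

\subsection{Structure}

The setting is fixed in \S\ref{sec:selmer}, and \S\ref{sec:iwasawa} contains the arithmetic input. Theorem \ref{th:main} is proved in \S\ref{sec:kol}. The examples of Theorem \ref{th:examples}, which play no part in that proof, are constructed in \S\ref{sec:examples}. No result of \cite{Ang} is used.

\section{Patched Selmer groups}\label{sec:selmer}

\begin{namedass}{(Iw)}
$\bT$ is a free $\Lambda$-module of finite rank with a continuous $\Lambda$-linear action of $G_K$, ramified at finitely many primes.
\end{namedass}

We write $\bT^*=\Hom_{\mathrm{cont}}(\bT,\mu_{p^\infty})$ for the Cartier dual and $(-)^\vee$ for the Pontryagin dual. Let $L$ be the smallest extension of $K(\mu_{p^\infty})$ over which the action on $\bT$ is trivial.

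\begin{namedass}{(BI)}\leavevmode
\begin{itemize}
\item[(T1)] $\bT/\m\bT$ is an irreducible $\F_p[G_K]$-module.
\item[(T2)] There is $\tau\in G_{K(\mu_{p^\infty})}$ with $\bT/(\tau-1)\bT\cong\Lambda$.
\item[(T3)] $H^1(L/K,\bT/\m\bT)=H^1(L/K,\bT^*[\m])=0$.
\end{itemize}
\end{namedass}

\begin{remark}\label{rem:T3}
We take (T3) in its standard, residual form \cite[(H.3)]{MR04}. In \cite{Ang} it is printed with $\bT$ and its dual as coefficients. It is nevertheless the residual form that is used there, when \cite[Lemma 3.9]{BSS} is applied to the finite quotients of $\bT$ in \cite[\S4.6]{Ang}.
\end{remark}

Since $L$ contains the cyclotomic $\Z_p$-extension, $H^1(L/K,\F_p)\neq0$. So the irreducible modules $\bT/\m\bT$ and $\bT^*[\m]$ are non-trivial. By d\'evissage, $H^0(K,A)=H^1(L/K,A)=0$ for $A=\bT/I\bT$ and $A=\bT^*[I]$, for every open ideal $I$. The vanishing of $H^0$ passes to the limit, so it holds for every ideal $I$.

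\subsection{Patched cohomology}

We recall the construction of \cite[\S2]{Swe}. Fix a non-principal ultrafilter $\UU$ on $\mathbb N$. An \emph{ultraprime} $\ku$ is a sequence $(\ell_j)$ of places of $K$, two sequences being identified if they agree for $\UU$-many $j$. Places are regarded as constant sequences.

Let $\Sigma=(\Sigma_j)$ be a finite set of ultraprimes containing the archimedean, $p$-adic and ramified places. For a finite subquotient $A$ of $\bT$ or $\bT^*$, define the ultraproducts
\[\bH^i(K^\Sigma/K,A)=\UU_j\bigl(H^i(K^{\Sigma_j}/K,A)\bigr),\qquad \bH^i(K_\ku,A)=\UU_j\bigl(H^i(K_{\ell_j},A)\bigr).\]
The factors have bounded order, so each ultraproduct is finite and is isomorphic to $\UU$-many of its factors. For compact or discrete $A$ one takes inverse or direct limits.

Ultraproducts, direct limits and inverse limits of finite groups are exact. These groups therefore inherit the long exact sequences, local duality and the reciprocity law from Galois cohomology. Enlarging $\Sigma$ gives an injection on $\bH^1$, whose image consists of the classes unramified at the added ultraprimes.

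\subsection{Selmer structures and duality}

A \emph{Selmer structure} $\GG$ consists of a set $\Sigma_\GG$ as above and closed $\Lambda$-submodules $\bH^1_\GG(K_\ku,\bT)\subset\bH^1(K_\ku,\bT)$ for $\ku\in\Sigma_\GG$. At the other ultraprimes the condition is the unramified subgroup $\bH^1_{\mathrm f}$. The structure is \emph{cartesian} if the quotients $\bH^1/\bH^1_\GG$ are torsion-free. The annihilators of the local conditions form a structure $\GG^*$ on $\bT^*$. We abbreviate
\[H_\GG=\bH^1_\GG(K,\bT),\qquad Y_\GG=\bH^1_{\GG^*}(K,\bT^*)^\vee,\]
where each Selmer group consists of the global classes satisfying all the local conditions.

\begin{proposition}[Global duality]\label{prop:duality}
If every local condition of $\GG$ is contained in that of $\GG'$, there is an exact sequence
\[0\to H_\GG\to H_{\GG'}\to\bigoplus_\ku\frac{\bH^1_{\GG'}(K_\ku,\bT)}{\bH^1_{\GG}(K_\ku,\bT)}\to Y_\GG\to Y_{\GG'}\to0,\]
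in which the map to $Y_\GG$ is given by the local pairings.
\end{proposition}

\begin{proof}
For a finite module and classical Selmer structures, this is Poitou--Tate duality \cite[Theorem 2.3.4]{MR04}. Give $\bT/\m^k\bT$ the images of the local conditions at $\Sigma_\GG\cup\Sigma_{\GG'}$. For $\UU$-many $j$, these define classical structures. The ultraproduct of the resulting sequences is an exact sequence of finite groups, and we take its inverse limit over $k$. A closed local condition is the inverse limit of its images, and its annihilator is the direct limit of their annihilators. So the limit is the stated sequence.
\end{proof}

\begin{namedass}{(Pos)}
$\FF$ is a cartesian Selmer structure whose core rank $r=\rank_\Lambda H_\FF-\rank_\Lambda Y_\FF$ is at least $1$.
\end{namedass}

Both ranks are finite by Lemma \ref{lem:free} below.

\subsection{Kolyvagin ultraprimes}

Let $\PP$ be the set of ultraprimes $\ku=(\ell_j)\notin\Sigma_\FF$ with Frobenius conjugate to $\tau$ in $\Gal(L/K)$. This means that, in each finite Galois subextension, the Frobenius of $\ell_j$ is conjugate to $\tau$ for $\UU$-many $j$. Let $\NN$ be the set of square-free products of elements of $\PP$. We identify these products with finite subsets of $\PP$ and write $\nu(\kn)$ for the cardinality of $\kn$.

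By (T2), $(\tau-1)\bT$ is a direct summand of $\bT$, so $\bT^{\tau=1}$ is a direct summand of rank one. For $\ku\in\PP$, the computation of tame cohomology \cite[Lemma 1.2.1]{MR04} gives
\[\bH^1_{\mathrm f}(K_\ku,\bT)\cong\bT/(\tau-1)\bT\cong\Lambda,\qquad \bH^1(K_\ku,\bT)/\bH^1_{\mathrm f}(K_\ku,\bT)\cong\bT^{\tau=1}\cong\Lambda.\]
The transverse condition is a complement to $\bH^1_{\mathrm f}$. We may thus fix coordinates
\[(f_\ku,s_\ku)\colon\bH^1(K_\ku,\bT)\xrightarrow{\ \sim\ }\Lambda^2\]
in which $\ker s_\ku$ is the unramified condition and $\ker f_\ku$ is the transverse one. We also apply $f_\ku$ and $s_\ku$ to global classes. In \cite{Ang} the coordinates are matched by the finite-singular map. The proof of Theorem \ref{th:main} works for any choice of complements and coordinates.

For $\kn\in\NN$ disjoint from $\Sigma_\GG$, the structures $\GG^\kn$ and $\GG(\kn)$ are obtained from $\GG$ by imposing, respectively, no condition and the transverse condition at $\kn$. They are cartesian if $\GG$ is. For a single $\ku$, duality gives
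\begin{equation}\label{eq:relax}
0\to H_\GG\to H_{\GG^\ku}\xrightarrow{\ s_\ku\ }\Lambda\to Y_\GG\to Y_{\GG^\ku}\to0.
\end{equation}
Let $y_\ku\in Y_\GG$ be the image of $1$. A class $d\in Y_\GG^\vee$ vanishes on $\Lambda y_\ku$ if and only if $\loc_\ku(d)=0$.

\section{Iwasawa Selmer groups}\label{sec:iwasawa}

\subsection{Freeness}

\begin{lemma}\label{lem:free}
Let $\GG$ be a Selmer structure and $\Sigma=\Sigma_\GG$. Then $Y_\GG$ is finitely generated. If $\GG$ is cartesian, then $H_\GG$ is free of finite rank, and for every prime element $\pi\in\Lambda$ the map
\[H_\GG/\pi H_\GG\to\bH^1(K^\Sigma/K,\bT/\pi\bT)\]
is injective.
\end{lemma}

\begin{proof}
Multiplication by $X$ on $\bT^*$ and by $p$ on $\bT^*[X]$, together with the vanishing of $H^0$, identifies $\bH^1(K^\Sigma/K,\bT^*)[\m]$ with the finite group $\bH^1(K^\Sigma/K,\bT^*[\m])$. So $Y_\GG$ is finitely generated by Nakayama's lemma.

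Let $B=\bH^1(K^\Sigma/K,\bT)$. Multiplication by $\pi$ on $\bT$ shows that $B[\pi]=0$ and that $B/\pi B$ embeds in $\bH^1(K^\Sigma/K,\bT/\pi\bT)$. If $\GG$ is cartesian, then $B/H_\GG$ is torsion-free, so $H_\GG/\pi H_\GG$ embeds in $B/\pi B$.

In the same way, the compact group $\bH^1(K^\Sigma/K,\bT/X\bT)$ has no $p$-torsion and is finite modulo $p$. It is therefore free of finite rank over $\Z_p$, and so is its submodule $H_\GG/XH_\GG$. Since $H_\GG$ is compact and has no $X$-torsion, any lift of a $\Z_p$-basis of $H_\GG/XH_\GG$ is a $\Lambda$-basis of $H_\GG$.
\end{proof}

\subsection{Chebotarev density theorem}

\begin{lemma}\label{lem:cheb}
Let $\GG$ be cartesian, let $\pi$ be a prime element of $\Lambda$ and let $c\in H_\GG\setminus\pi H_\GG$. Let $\GG'$ be any Selmer structure and let $Z$ be a proper submodule of $Y_{\GG'}$. Then there are infinitely many $\ku\in\PP$ outside $\Sigma=\Sigma_\GG\cup\Sigma_{\GG'}$ such that
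\[f_\ku(c)\notin(\pi)\qquad\text{and}\qquad y_\ku\notin Z.\]
If only $c$ or only $Z$ is given, the corresponding condition can be imposed alone.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, $c$ has non-zero image $\bar c\in\bH^1(K^\Sigma/K,\bT/I\bT)$ for some open ideal $I$ containing $\pi$. Choose a non-zero $d\in Y_{\GG'}^\vee$ vanishing on $Z$. It comes from $\bH^1(K^\Sigma/K,\bT^*[J])$ for some open ideal $J$. It suffices to find $\ku$ with $\loc_\ku(\bar c)\neq0$ and $\loc_\ku(d)\neq0$.

Let $\lambda\colon\bT\to\Lambda$ be a surjection with kernel $(\tau-1)\bT$, and let $t$ generate $\bT^{\tau=1}$. Reduction of $\lambda$ and restriction to $\Lambda t$ give maps
\[\varepsilon_1\colon\bT/I\bT\to\Lambda/I,\qquad\varepsilon_2\colon\bT^*\to\Hom(\Lambda t,\mu_{p^\infty}),\]
with $\varepsilon_k\circ\tau=\varepsilon_k$. By (T1) and Nakayama's lemma, the $G_K$-translates of $\lambda$ generate $\Hom_\Lambda(\bT,\Lambda)$, and those of $t$ generate $\bT$. Hence neither $\ker\varepsilon_1$ nor $\ker\varepsilon_2$ contains a non-zero $G_K$-stable subgroup.

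Represent $\bar c$ and $d$ by sequences of cocycles $(c_j)$ and $(d_j)$. For $\UU$-many $j$ both have non-zero class; we consider only these $j$. By (T3), the restrictions of $c_j$ and $d_j$ to $G_L$ are non-zero $G_K$-equivariant homomorphisms. So $\varepsilon_1c_j$ and $\varepsilon_2d_j$ are non-zero homomorphisms on $G_L$. For $\sigma\in G_L$,
\[\varepsilon_1c_j(\tau\sigma)=\varepsilon_1c_j(\tau)+\varepsilon_1c_j(\sigma).\]
The set of $\sigma$ where this vanishes is thus empty or a coset of index at least $p$, and likewise for $\varepsilon_2d_j$. As $p\geq3$, some $\sigma_j\in G_L$ lies in neither set.

Write $L$ as an increasing union of finite Galois extensions $L_j/K$. Take a finite Galois extension of $K$ containing $L_j$ through which $c_j$, $d_j$ and the actions on their coefficients factor. By Chebotarev's theorem, infinitely many primes $\ell_j\notin\Sigma_j$ have $\tau\sigma_j$ as a Frobenius element in it. Then $\ku=(\ell_j)$ lies in $\PP$, and it can be chosen to differ from any finitely many given ultraprimes. Each $\varepsilon_k$ kills the image of $\tau-1$, so its non-vanishing on the value of a cocycle at Frobenius shows that the local class is non-zero. Thus $\loc_\ku(\bar c)\neq0$ and $\loc_\ku(d)\neq0$.
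\end{proof}

\subsection{A common presentation}

For $\kn,\ka\in\NN$, put $H(\kn)=H_{\FF(\kn)}$ and $M_\ka=H_{\FF^\ka}$, and recall that $Y(\kn)=Y_{\FF(\kn)}$. For $\ku\in\PP$, let
\[g^\kn_\ku=\begin{cases}f_\ku&\text{if }\ku\in\kn,\\ s_\ku&\text{if }\ku\notin\kn.\end{cases}\]
The local condition of $\FF(\kn)$ at $\ku$ is $\ker g^\kn_\ku$.

\begin{corollary}\label{cor:pres}
There is $\kc\in\NN$ with $Y_{\FF^\kc}=0$. If $\ka\supset\kc\cup\kn$, then $M_\ka$ is free of rank $r+\nu(\ka)$ and there is an exact sequence
\begin{equation}\label{eq:pres}
0\to H(\kn)\to M_\ka\xrightarrow{\ (g^\kn_\ku)_{\ku\in\ka}\ }\Lambda^\ka\to Y(\kn)\to0.
\end{equation}
In particular, $H(\kn)$ is free of rank $r+\rank_\Lambda Y(\kn)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cheb}, no proper submodule of $Y$ contains all the $y_\ku$. So $Y$ is generated by the $y_\ku$ with $\ku$ in some finite set $\kc$, and $Y_{\FF^\ka}=0$ for all $\ka\supset\kc$ by duality. Now \eqref{eq:pres} is duality for $\FF(\kn)$ and $\FF^\ka$. The case $\kn=1$ gives the rank of $M_\ka$, and freeness is Lemma \ref{lem:free}.
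\end{proof}

\section{Kolyvagin systems}\label{sec:kol}

\subsection{Definition of Kolyvagin systems}

Let $Q$ be the fraction field of $\Lambda$ and put $V=Q\otimes_\Lambda\bigcup_\ka M_\ka$. The maps $f_\ku$ and $s_\ku$ are linear forms on $V$, and $Q\otimes H(\kn)$ is the common kernel of the forms $g^\kn_\ku$, $\ku\in\PP$. The exterior powers of our free Selmer groups embed in those of $V$.

For a linear form $\varphi$ on $V$, let $\iota_\varphi\colon\bigwedge^rV\to\bigwedge^{r-1}V$ be contraction by $\varphi$. If $W$ is the common kernel of a family of forms, then $\bigwedge^rW$ is the common kernel of the corresponding contractions.

\begin{definition}
A \emph{Kolyvagin system} is a family $\kappa_\kn\in\bigwedge^rH(\kn)$, for $\kn\in\NN$, such that
\begin{equation}\label{eq:KS}
\iota_{f_\ku}\kappa_\kn=\iota_{s_\ku}\kappa_{\kn\ku}\qquad\text{whenever }\ku\notin\kn.
\end{equation}
These systems form a $\Lambda$-module $\bKS(\bT,\FF)$, whose generators are called \emph{primitive}. The ideal $\ind(\kappa_\kn)$ consists of the values at $\kappa_\kn$ of all linear forms $\bigwedge^rH(\kn)\to\Lambda$, and
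\[\Theta_i(\kappa)=\sum_{\nu(\kn)=i}\ind(\kappa_\kn).\]
\end{definition}

This is the definition in \cite[\S8.1]{Ang}: the rank reduction maps used there are the two contractions in \eqref{eq:KS}.

\subsection{A Kolyvagin system of determinants}

\begin{proposition}\label{prop:exist}
There is $\delta\in\bKS(\bT,\FF)$ with $\ind(\delta_\kn)=\Char Y(\kn)$ for all $\kn\in\NN$.
\end{proposition}

\begin{proof}
Take $\kc$ as in Corollary \ref{cor:pres}, and a basis $(e_x)$ of $M_\kc$ indexed by $\{1,\dots,r\}\sqcup\kc$. For each $\ku\notin\kc$, the sequence \eqref{eq:relax} provides $e_\ku\in M_{\kc\ku}$ with $s_\ku(e_\ku)=1$. For every $\ka\supset\kc$, the elements $e_x$ with $x\in\{1,\dots,r\}\sqcup\ka$ then form a basis of $M_\ka$.

Given $\kn$, choose $\ka\supset\kc\cup\kn$. Define $\delta_\kn\in\bigwedge^rM_\ka$ by its values on linear forms $\varphi_1,\dots,\varphi_r$:
\[\langle\delta_\kn,\varphi_1\wedge\dots\wedge\varphi_r\rangle=(-1)^{\nu(\kn)}\det\bigl(\varphi_x(e_y)\bigr)_{x,y\in\{1,\dots,r\}\sqcup\ka},\]
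where $\varphi_\ku=g^\kn_\ku$ for $\ku\in\ka$. Rows and columns have the same index set, so no ordering is needed. Adding an ultraprime to $\ka$ adds a row with $1$ on the diagonal and $0$ elsewhere, so $\delta_\kn$ does not depend on $\ka$.

To check \eqref{eq:KS}, take $\ka$ containing $\ku$. The matrices computing the two sides differ by exchanging the rows $f_\ku$ and $s_\ku$, and the factor $(-1)^{\nu(\kn)}$ compensates for this.

It remains to show that $\delta_\kn$ lies in $\bigwedge^rH(\kn)$ and to find its index. If $Y(\kn)$ is not torsion, the rows $g^\kn_\ku$ are dependent by \eqref{eq:pres}, so $\delta_\kn=0$. Otherwise $H(\kn)$ has rank $r$. Contracting $\delta_\kn$ by any $g^\kn_\ku$, $\ku\in\ka$, repeats a row and gives zero. Hence $\delta_\kn=b\omega$, where $b\in Q$ and $\omega$ generates $\bigwedge^rH(\kn)$.

Let $\p$ be a prime of height one. The module $(M_\ka/H(\kn))_\p$ is torsion-free over the discrete valuation ring $\Lambda_\p$. So a basis of $H(\kn)$ extends to a basis of $(M_\ka)_\p$. Compute the determinant in this basis, which changes it only by a unit, taking for $\varphi_1,\dots,\varphi_r$ the first $r$ coordinates. The matrix has two diagonal blocks: the identity, and a square presentation matrix of $Y(\kn)_\p$. Thus $b\Lambda_\p=\Fitt^0(Y(\kn))_\p$ for every $\p$. Since $\Lambda$ is factorial, $b$ lies in $\Lambda$ and generates $\Char Y(\kn)$.
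\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $\kb\in\NN$ be such that $Y(\kb)$ is torsion. If $\kappa\in\bKS(\bT,\FF)$ and $\kappa_\kb=0$, then $\kappa=0$.
\end{proposition}

\begin{proof}
The space $V_0=Q\otimes H(\kb)$ has dimension $r$. For $\kq\in\PP$, write $g_\kq=g^\kb_\kq$, and let $h_\kq$ be the other one of $f_\kq$ and $s_\kq$. Let $D(\kn)=\kn\sd\kb$ be the symmetric difference. The local conditions on $\kappa_\kn$ and the relation \eqref{eq:KS} say that
\begin{align}
&\iota_{g_\kq}\kappa_\kn=0&&\text{for }\kq\notin D(\kn),\label{eq:out}\\
&\iota_{h_\kq}\kappa_\kn=0\quad\text{and}\quad\iota_{g_\kq}\kappa_\kn=\iota_{h_\kq}\kappa_{\kn\sd\kq}&&\text{for }\kq\in D(\kn).\label{eq:in}
\end{align}

Suppose that $\kappa\neq0$. Call $\kn$ \emph{minimal} if $\kappa_\kn\neq0$ and $D(\kn)$ has the least possible cardinality subject to this. Then $D(\kn)$ is non-empty, and $\kappa_{\kn\sd\kq}=0$ for all $\kq\in D(\kn)$. By \eqref{eq:out} and \eqref{eq:in}, every $\iota_{g_\kq}$ kills $\kappa_\kn$, so $\kappa_\kn$ spans the line $\bigwedge^rV_0$. The first equation in \eqref{eq:in} now gives
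\begin{equation}\label{eq:min}
h_\kq(V_0)=0\qquad\text{for every minimal $\kn$ and every }\kq\in D(\kn).
\end{equation}

Fix a minimal $\kn$ and some $\kq\in D(\kn)$. Let $\GG$ be obtained from $\FF(\kb)$ by replacing the condition at $\kq$ with $0$. In the duality sequence $H(\kb)\xrightarrow{h_\kq}\Lambda\to Y_\GG$ the first map is zero, so $Y_\GG$ is not torsion. Apply Lemma \ref{lem:cheb} to a basis element of $H(\kb)$ and to the torsion submodule of $Y_\GG$. We obtain $\ku\notin\kn\cup\kb$ such that $f_\ku(V_0)\neq0$ and $y_\ku\in Y_\GG$ is not torsion. The first property gives
\begin{equation}\label{eq:nonzero}
\iota_{s_\ku}\kappa_{\kn\ku}=\iota_{f_\ku}\kappa_\kn\neq0.
\end{equation}
By \eqref{eq:relax}, the second gives $s_\ku(H_{\GG^\ku})=0$.

Let $\kv\in D(\kn)$. The set $D(\kn\ku\sd\kv)$ has the same cardinality as $D(\kn)$ and contains $\ku$. Since $h_\ku=f_\ku$ does not vanish on $V_0$, \eqref{eq:min} forces $\kappa_{\kn\ku\sd\kv}=0$. Hence $\iota_{g_\kv}\kappa_{\kn\ku}=0$ by \eqref{eq:in}.

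Together with \eqref{eq:out} and \eqref{eq:in} for $\kn\ku$, this shows that $\kappa_{\kn\ku}$ is killed by $\iota_{g_\kv}$ for all $\kv\neq\ku$, and by $\iota_{h_\kq}$. These forms cut out $Q\otimes H_{\GG^\ku}$, on which $s_\ku$ vanishes. So $\iota_{s_\ku}\kappa_{\kn\ku}=0$, contradicting \eqref{eq:nonzero}.
\end{proof}

\subsection{Fitting ideals of the Selmer group}

\begin{proposition}\label{prop:fitt}
Let $i\geq0$. Then $\Fitt^0(Y(\kn))\subset\Fitt^i(Y)$ whenever $\nu(\kn)=i$. For each prime $\p$ of height one, some $\kn$ with $\nu(\kn)=i$ satisfies $\Fitt^0(Y(\kn))_\p=\Fitt^i(Y)_\p$.
\end{proposition}

\begin{proof}
The presentation matrices \eqref{eq:pres} of $Y(\kn)$ and $Y$ agree outside the $i$ rows indexed by $\kn$. Expanding a maximal minor of the first along these rows gives the inclusion.

For the second claim, it suffices by induction to find, for any $\kn$, some $\ku\notin\kn$ with
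\begin{equation}\label{eq:shift}
\Fitt^j(Y(\kn\ku))_\p=\Fitt^{j+1}(Y(\kn))_\p\qquad\text{for all }j\geq0.
\end{equation}
Write
\[Y(\kn)_\p\cong\bigoplus_{k=1}^m\Lambda_\p/(a_k),\qquad(a_1)\subset\dots\subset(a_m)\subset\p\Lambda_\p,\]
where $a_k=0$ is allowed. Its $j$-th Fitting ideal is $(a_{j+1}\cdots a_m)$.

As $r\geq1$, the free module $H(\kn)$ has a basis element $c$. By Lemma \ref{lem:cheb} there is $\ku\notin\kn$ such that $f_\ku(c)\notin\p$ and, if $m\geq1$, the first coordinate of $y_\ku\in Y(\kn)$ is a unit. Here $Z$ is the kernel of the map $Y(\kn)\to\Lambda_\p/\p\Lambda_\p$ given by the first coordinate. Duality gives an exact sequence
\[H_{\FF(\kn)^\ku}\xrightarrow{\ f_\ku\ }\Lambda\to Y(\kn\ku)\to Y(\kn)/\Lambda y_\ku\to0,\]
whose first map is surjective at $\p$. Since $a_1$ kills $Y(\kn)_\p$, we may take $y_\ku$ as the generator of the first summand when $m\geq1$. Therefore $Y(\kn\ku)_\p\cong\bigoplus_{k\geq2}\Lambda_\p/(a_k)$, which proves \eqref{eq:shift}.
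\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For large $i$ we have $\Fitt^i(Y)=\Lambda$. So Proposition \ref{prop:fitt} gives, for each $\p$ of height one, some $\kn_\p$ with $Y(\kn_\p)_\p=0$. By Proposition \ref{prop:exist}, $\delta_{\kn_\p}$ generates the free rank one module $\bigwedge^rH(\kn_\p)_\p$.

Let $\kb$ be one of the $\kn_\p$, and let $\kappa\in\bKS(\bT,\FF)$. Then $\kappa_\kb=x\delta_\kb$ for some $x\in Q$. Proposition \ref{prop:rigid}, applied after clearing the denominator of $x$, gives $\kappa=x\delta$. Looking at $\kn_\p$ shows that $x\in\Lambda_\p$ for every $\p$, so $x\in\Lambda$. Hence $\bKS(\bT,\FF)$ is free on $\delta$.

A generator $\kappa$ is a unit multiple of $\delta$, so (i) is Proposition \ref{prop:exist}. By (i) and Proposition \ref{prop:fitt},
\[\Theta_i(\kappa)_\p=\sum_{\nu(\kn)=i}\Fitt^0(Y(\kn))_\p=\Fitt^i(Y)_\p\]
for every $\p$ of height one. The sum of $\Theta_i(\kappa)$ and $\Fitt^i(Y)$ modulo their intersection is thus supported at $\m$, and so is finite. This proves (ii). Finally, the ideals $\Fitt^i(Y)_\p$ determine each $Y_\p$, and hence the elementary module pseudo-isomorphic to $Y$.
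\end{proof}

\section{Examples}\label{sec:examples}

This section proves Theorem \ref{th:examples}. Besides (BI), (Pos) and $p\geq5$, the assumptions of \cite{Ang} that concern us are the following.
\begin{itemize}
\item[(H2)] For some $\Sigma\supset\Sigma_\FF$, the module $\bH^2(K^\Sigma/K,\bT)$ has no non-zero finite submodule.
\item[(Tam)] For $\ku\in\Sigma_\FF$, the module $\bH^0(K_\ku,\bT^*)^\vee$ has no non-zero finite submodule.
\item[(Prop)] (Tam) holds, and the images of the local conditions define a cartesian structure on the $\Z_p$-module $\bT/X\bT$.
\end{itemize}

\subsection{The representation}

Let $E=X_0(11)$ and $K=\Q(\sqrt{-1})$. The curve $E$ and its twist by $K$ lie in the classes 11a and 176b of \cite{Cre}, and both have analytic rank zero. By Kolyvagin's theorem \cite{Kol90}, their Mordell--Weil and Tate--Shafarevich groups are finite. Combining this with Serre's open image theorem \cite{Ser}, we see that for all large $p$:
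\begin{itemize}
\item the $p^\infty$-Selmer group of $E/K$ is zero;
\item $G_K$ acts on $T=T_pE$ through the whole of $\GL_2(\Z_p)$;
\item $E(K_{11})[p]=0$, and so $H^1(K_{11},T)=0$.
\end{itemize}

Choose such a prime $p>11$ whose Frobenius in $K(E[2])/\Q$ is a complex conjugation. Then $p$ is inert in $K$ and $a_p$ is even. By the Hasse bound, $\#E(\F_{p^2})=(p+1)^2-a_p^2$ is prime to $p$, so $E(K_p)[p]=0$. Consequently $H^1(K_p,T)$ is free of rank $4$. The Kummer image is a direct summand of rank $2$, isotropic for the local Tate pairing.

Put $\bT=T[[X]]$, with $G_K$ acting trivially on $X$, and $\Sigma=\{\infty,11,p\}$. Assumption (T1) is clear, and a unipotent matrix gives (T2). The central element $-1\in\Gal(L/K)$ acts as $-1$ on $\bT$ and on $\bT^*$, which gives (T3), for these modules as well as for the residual ones. The modules in (H2) and (Tam) have the form $M[[X]]$. They have no $X$-torsion, so both assumptions hold.

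\subsection{The Selmer structures}

Let $C=H^1(K_p,\bT)\cong\Lambda^4$, and let $A\subset C$ be the $\Lambda$-span of the Kummer image. For a submodule $N\subset C$, let $\GG_N$ be the Selmer structure on $\Sigma$ with condition $N$ at $p$. The vanishing of the Selmer group of $E$ gives $H_{\GG_A}=Y_{\GG_A}=0$.

By duality, $Y_{\GG_C}=0$ and localisation identifies $W=H_{\GG_C}$ with a complement to $A$ in $C$. A second application of duality gives
\[H_{\GG_N}=W\cap N,\qquad Y_{\GG_N}=C/(W+N).\]

Choose bases $w_1,w_2$ of $W$ and $z_1,z_2$ of $A$. For $\epsilon\in\{0,1\}$, define $\lambda_\epsilon\colon C\to\Lambda$ by
\[\lambda_\epsilon(w_1)=p,\qquad\lambda_\epsilon(w_2)=X,\qquad\lambda_\epsilon(z_1)=\epsilon,\qquad\lambda_\epsilon(z_2)=0,\]
and let $\FF_\epsilon=\GG_{\ker\lambda_\epsilon}$. This structure is cartesian, since its local quotient at $p$ is the ideal $\lambda_\epsilon(C)$. Moreover
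\[H_{\FF_\epsilon}=\Lambda v\quad\text{with }v=Xw_1-pw_2,\qquad Y_{\FF_\epsilon}\cong\lambda_\epsilon(C)/\m.\]
Thus $Y_{\FF_0}=0$ and $Y_{\FF_1}\cong\F_p$, and both structures have core rank one.

\begin{proof}[Proof of Theorem \ref{th:examples}]
For $\FF_1$, the local quotient at $p$ is $\Lambda$, and that of the induced structure on $\bT/X\bT$ is $\Z_p$. So (Prop) holds. Theorem \ref{th:main}(i) gives $\Theta_0(\kappa)=\Char\F_p=\Lambda$, which proves (ii).

For $\FF_0$, let $\ku\in\PP$. Since the Selmer group of $E$ vanishes, duality for $T$ gives a patched class $e$ with coefficients in $T$ that satisfies the Kummer conditions away from $\ku$ and whose singular part at $\ku$ is a generator.

The Weil pairing induces a perfect symmetric pairing on $\bH^1(K_\ku,T)$. The unramified line is isotropic. So is the transverse line, whose classes are homomorphisms with values in the line $T^{\tau=1}$. Write $\loc_\ku(e)=e_{\mathrm f}+e_{\mathrm{tr}}$. The conditions away from $\ku$ are isotropic, so reciprocity gives
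\[0=\langle e,e\rangle_\ku=2\langle e_{\mathrm f},e_{\mathrm{tr}}\rangle_\ku.\]
As $e_{\mathrm{tr}}$ is a generator, $e_{\mathrm f}=0$.

Regard $e$ as a class with coefficients in $\bT$. Then $f_\ku(e)=0$ and $s_\ku(e)$ is a unit. Since $A\subset\ker\lambda_0$, we get $H_{\FF_0^\ku}=\Lambda v\oplus\Lambda e$. Duality now gives $Y(\ku)\cong\Lambda/(f_\ku(v))$, and
\[f_\ku(v)=Xf_\ku(w_1)-pf_\ku(w_2)\in\m.\]
By Theorem \ref{th:main}(i), $\ind(\kappa_\ku)\subset\m$ for every $\ku\in\PP$. Hence $\Theta_1(\kappa)\subset\m$, whereas $\Fitt^1(Y)=\Lambda$ because $Y=0$.
\end{proof}

\begin{remark}
The discrepancy with \cite{Ang} can be traced to Lemma 4.26 there, according to which an inclusion with torsion-free cokernel remains injective modulo any ideal. This holds for principal ideals, the only case used in Lemma \ref{lem:free}. It fails for $\m$, as the inclusion $\Lambda v\subset W$ shows.
\end{remark}

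\begin{remark}
The containment $\Fitt^0(Y)\subset\Theta_0(\kappa)$ always holds, by Theorem \ref{th:main}(i). Our examples do not decide whether the containment holds for $i\geq1$ under (Prop). Nor do they decide the exact equalities stated for particular cyclotomic representations in \cite[Theorems 1.4 and 1.5]{Ang}, although the proofs given there rely on the general equality disproved above.
\end{remark}

\end{document}
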